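\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{natbib}
\usepackage{times}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{obs}[thm]{Observation}
\newtheorem{mdef}[thm]{Definition}
\newcommand{\opt}{\ensuremath{\textsc{Opt}}}
\newcommand{\rev}{\ensuremath{\textsc{Rev}}}
\newcommand{\E}{\mathbb{E}}

\begin{document}
\title{The Tight Price of Anarchy of Draft Auctions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In each round of a draft auction, the highest bidder takes any remaining items she likes and pays her bid for each of them. Devanur, Morgenstern and Syrgkanis bounded the price of anarchy of this format by $O(\log^2 m)$ for subadditive bidders and $m$ items, and asked whether it is constant. Later work gives $O(\log m)$. We show that it equals $(1+o(1))\ln m/\ln\ln m$. The upper bound holds for Bayes-Nash and correlated equilibria with subadditive bidders. The lower bound holds for pure subgame perfect equilibria with three additive bidders. With additive and unit-demand bidders it holds, with the same leading constant, even if no bidder at any history overbids or places a bid that she would regret winning with. We also show that restricting the winner to one item per round raises the price of anarchy to $\Omega(m)$, which disproves a conjecture of the same authors.
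\end{abstract}

\section{Introduction}\label{sec:intro}

Suppose that a seller has $m$ indivisible items and faces $n$ bidders, where bidder $i$ has a monotone \emph{valuation} $v_i:2^{[m]}\to\mathbb{R}_+$ with $v_i(\emptyset)=0$. A bidder who receives the set $S_i$ and pays $P_i$ has utility $v_i(S_i)-P_i$, and the \emph{social welfare} is $SW=\sum_i v_i(S_i)$. Selling the items one by one in a fixed order can lose a factor $\Omega(m)$ in welfare at equilibrium \citep{FLS}. As a remedy, \citet{DMS} proposed the {\bf draft auction}, which repeats the following steps until the set $I$ of unsold items is empty.
\begin{enumerate}
\setlength{\itemsep}{-2pt}
\item Every bidder $i$ privately submits a bid $b_i\ge 0$ and requests a nonempty set $X_i\subseteq I$.
\item A highest bidder $i^*$ receives $X_{i^*}$ and pays $b_{i^*}|X_{i^*}|$.
\item The triple $(i^*,b_{i^*},X_{i^*})$ is made public.
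\end{enumerate}

\paragraph{Known bounds on the price of anarchy.}
The {\bf price of anarchy} is the largest ratio between the optimal welfare and the welfare of an equilibrium, over all instances with at most $m$ items. It depends on the class of valuations allowed. A valuation is \emph{additive} if $v(S)=\sum_{j\in S}v(\{j\})$, \emph{unit-demand} if $v(S)=\max_{j\in S}v(\{j\})$, \emph{XOS} if it is a maximum of additive valuations, and \emph{subadditive} if $v(S\cup T)\le v(S)+v(T)$ for all $S,T$. Additive and unit-demand valuations are gross substitutes, and the gross substitutes, submodular, XOS and subadditive classes form an increasing chain.

\citet{DMS} proved upper bounds of $O(\log^2 m)$ for subadditive and $O(\log m)$ for XOS valuations, and a lower bound of $1.22$. An approximation lemma of \citet{DMSW} improves the subadditive bound to $O(\log m)$. We know of no better upper bound, even for additive bidders. The main question left open by \citet{DMS} is whether the price of anarchy is constant for subadditive valuations, or at least for submodular or gross substitutes valuations.

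\subsection*{Our Contributions}
We determine the price of anarchy for all of these classes, including the leading constant. First, the logarithmic bound can be beaten.

\begin{thm}\label{thm:upper}
For subadditive valuations and every real $K>1$, the price of anarchy of the draft auction with respect to Bayes-Nash equilibria, and with respect to correlated equilibria under complete information, is at most
\[
\frac{K}{K-1}\Bigl(\lceil\log_K m\rceil+K+3\Bigr).
\]
In particular it is at most $(1+o(1))\ln m/\ln\ln m$.
\end{thm}

Second, this is optimal, so the open question has a negative answer.

\begin{thm}\label{thm:additive}
With three additive bidders, the price of anarchy of the draft auction with respect to pure subgame perfect equilibria is at least $(1-o(1))\ln m/\ln\ln m$.
\end{thm}

\begin{cor}
The price of anarchy of the draft auction is $(1+o(1))\ln m/\ln\ln m$ for each of the additive, gross substitutes, submodular, XOS and subadditive classes. This holds for subgame perfect, pure Nash, mixed Nash, correlated and Bayes-Nash equilibria.
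\end{cor}

Off the equilibrium path, the strategies behind Theorem~\ref{thm:additive} have losers bidding above their values. One might hope to recover a constant bound by excluding such threats. Call an equilibrium \emph{bluff-free} if, after every history, nobody offers more than her marginal value and nobody would be worse off if her bid won (Definition~\ref{def:bluff}). This restriction does not even improve the leading constant.

\begin{thm}\label{thm:blufffree}
When every bidder is additive or unit-demand, the price of anarchy of the draft auction with respect to bluff-free pure subgame perfect equilibria is at least $(1-o(1))\ln m/\ln\ln m$.
\end{thm}

Earlier upper bounds first replace a valuation by one that has the same value for every item of some set. That step already loses a logarithmic factor for the additive values $1,\frac12,\dots,\frac1m$. We keep the valuation and group the items by their \emph{equilibrium prices}. If prices within a group differ by a factor of at most $K$, about $\log_K m$ groups suffice. A deviating bidder then obtains only one group and overpays for it by a factor of at most $K$. These two losses add rather than multiply, so $K$ can be nearly $\log m$.

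\paragraph{Right to choose auctions.}
A right to choose (RTC) auction is a draft auction in which every request is a single item. \citet{DMS} conjectured that their guarantees carry over to this format. They do not.

\begin{thm}\label{thm:rtc}
When every bidder is additive or unit-demand, the price of anarchy of the RTC auction with respect to bluff-free pure subgame perfect equilibria is $\Omega(m)$.
\end{thm}

\paragraph{Illustrative example.}
A large bidder wants one item of value $1$, another $K$ items of value $1/K$ each, another $K^2$ items of value $1/K^2$ each, and so on for $L$ levels. Two small bidders value everything $K$ times less. Suppose that the levels are sold in order at the small bidders' values, and that the large bidder buys only the last level. She could step in earlier, but the current price leaves her a profit on just one level. If stepping in starts a price war, she gains nothing by it. For $K\gg L$ the welfare is about $1$, while the optimum is $L$, and there are fewer than $K^L$ items. The work in Theorem~\ref{thm:blufffree} is to find rivals who are really willing to pay the war prices, yet add almost nothing to the equilibrium welfare.

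\paragraph{Related work.}
Our upper bound is a smoothness argument in the sense of \citet{Rou} and \citet{ST}. From \citet{DMS} we take the idea of a deviation that stays invisible until the deviator makes one large purchase. They showed a bound of $8$ for \emph{constraint-homogeneous} valuations, and a bound of $8\beta$ for every class that these valuations approximate pointwise within a factor $\beta$. \citet{DMSW} proved that one can take $\beta=1+\frac12+\dots+\frac1m$ for subadditive valuations, which gives the $O(\log m)$ bound above. Drawing a single price from a geometric scale is a standard device; see for instance \citet{BBM}. For simultaneous auctions, \citet{FFGL} also gain by applying subadditivity directly instead of approximating the valuation.

\citet{DMSW} introduced the \emph{single-bid auction}, a one-round relative of the draft auction that was studied further by \citet{FFMR}. They proved a lower bound of $\Omega(\log m/\log\log m)$ for it, and \citet{BMW} extended this to all mechanisms that offer each bidder one per-item price. Our geometric levels follow these lower bounds. Those results do not apply to draft auctions, where a bidder can buy at many different prices. Indeed, the instance behind Theorem~\ref{thm:blufffree} also has an efficient equilibrium.

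For sequential item auctions, \citet{PST} proved a linear lower bound for submodular bidders, and \citet{FLS} proved one for additive and unit-demand bidders. In the latter, additive bidders give up valuable items so that a unit-demand rival is satisfied before the final sales. We use this idea, and our RTC instance is modeled on theirs. The new difficulty is that a draft auction has no fixed order of sale. Enforcing behavior in a finite game by choosing among continuation equilibria is the method of \citet{BK}.

\section{Preliminaries and Notation}\label{sec:prelims}

A \emph{history} is the sequence of public announcements made so far. A \emph{bid plan} $b_i$ assigns a bid and a request to every history. For a profile $b$ of bid plans, $u_i(b;v_i)$ is the utility of bidder $i$, $P_i(b)$ is her payment, and $p_j(b)$ is the price of item $j$. Thus $\sum_jp_j(b)=\sum_iP_i(b)$. We write $v(X\mid S)=v(S\cup X)-v(S)$ for marginal values and omit braces around single items.

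Ties are broken by a fixed priority order on the bidders. Any order will do for the lower bounds, since we can assign the bidders their roles accordingly. The upper bound holds for every rule that chooses among the highest bidders using only their submissions, the history and independent coins.

In the {\bf Bayesian setting}, the valuations are private and are drawn independently from commonly known distributions, with finite expected optimal welfare. A strategy $\sigma_i$ maps $v_i$ to a distribution over bid plans. In a {\bf Bayes-Nash equilibrium}, no bidder of any type can raise her expected utility by using another plan. Under complete information, a {\bf correlated equilibrium} is a distribution over profiles $b$ such that no bidder $i$ gains in expectation by replacing $b_i$ with a function of $b_i$. In both cases the price of anarchy compares expected welfares.

The lower bounds are for complete information. The \emph{continuation utility} of a bidder at a history is the marginal value of what she buys from then on, less what she pays for it. A profile of bid plans is a pure {\bf subgame perfect equilibrium} (SPE) if there is no history at which a bidder can increase her continuation utility by changing her plan. There are at most $m$ rounds, so by backward induction it suffices to rule out deviations in a single round.

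\begin{mdef}[Bluff-free]\label{def:bluff}
A pure SPE is \emph{bluff-free} if the following hold at every history, for every bidder $i$. Let $S_i$ be the set she holds, $p$ her bid and $X$ her request.
\begin{enumerate}
\setlength{\itemsep}{-2pt}
\item[(i)] $p|X|\le v_i(X\mid S_i)$.
\item[(ii)] If she were declared the winner with $(p,X)$, and play then followed the equilibrium, her continuation utility would be at least its equilibrium value.
\end{enumerate}
\end{mdef}

A bidder is \emph{idle} in a round if she bids $0$ and requests all remaining items. An idle bidder satisfies (i) and (ii), since nothing is better than getting everything for free.

\section{Price of Anarchy Upper Bound}\label{sec:upper}

We first show that a bidder can buy, at a per-item price $\tau$ of her choice, any set of items that would otherwise sell for less than $\tau$. She does not need to know which items these are. We then choose $\tau$ at random.

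\subsection{Deviating to a threshold}

For a valuation $v$, prices $p\in\mathbb{R}_+^m$ and $\tau>0$, let
\[
G(v,p,\tau)=\max\bigl\{v(T)-\tau|T| \;:\; T\subseteq\{j:p_j<\tau\}\bigr\}\ \ge\ 0 .
\]

\begin{mdef}[Threshold Deviation]
Given $v_i$, a plan $b_i$ and $\tau>0$, the plan $b_i^\tau$ is as follows. If $b_i$ would bid less than $\tau$, and some set $X$ of remaining items has $v_i(X)-\tau|X|>0$, then the bidder \emph{raises}: she bids $\tau$ and requests a set of remaining items maximizing $v_i(X)-\tau|X|$. Otherwise she acts as $b_i$ does. Once she has won a round by raising, she is idle for the rest of the auction.
\end{mdef}

\begin{lem}[Threshold Lemma]\label{lem:threshold}
For every monotone $v_i$, every profile $b$, and every $\tau>0$ different from all the prices $p_j(b)$,
\[
u_i(b_i^\tau,b_{-i};v_i)\ \ge\ G(v_i,p(b),\tau)-P_i(b).
\]
\end{lem}

\begin{proof}
In a round whose winning bid exceeds $\tau$, a raise changes neither the highest bidders nor their submissions. By induction on the rounds, the histories under $b$ and under $(b_i^\tau,b_{-i})$ therefore agree up to the start of the first round $t$ whose price under $b$ is less than $\tau$. If there is no such round, then $G=0$ and bidder $i$ pays $P_i(b)$, so the claim holds.

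Otherwise, every item $j$ with $p_j(b)<\tau$ is still unsold at the start of round $t$. Moreover, every plan in $b$, including $b_i$, bids less than $\tau$ in that round.

\begin{description}
\item[Case 1: $i$ raises in round $t$.] She wins a set $X$ with $v_i(X)-\tau|X|\ge G$. She has paid at most $P_i(b)$ in earlier rounds and pays nothing later. By monotonicity her final bundle is worth at least $v_i(X)$, and the claim follows.
\item[Case 2: $i$ does not raise in round $t$.] Then no set $X$ of remaining items has $v_i(X)>\tau|X|$. Hence $G=0$, and she does not raise in any later round either. The play is the same as under $b$, and her utility is at least $-P_i(b)$.\qedhere
\end{description}
\end{proof}

\subsection{Smoothness for subadditive valuations}

Fix $K>1$ and put $L=\lceil\log_Km\rceil+3$.

\begin{lem}[Price Bucketing Lemma]\label{lem:buckets}
Let $v$ be subadditive, let $S\subseteq[m]$ have $v(S)>0$, and let $\theta\in(0,1)$. Put $\tau_\ell=v(S)K^{\theta+1-\ell}$ for $\ell\in[L]$. Then for every $p\in\mathbb{R}_+^m$,
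\[
\sum_{\ell=1}^{L}G(v,p,\tau_\ell)\ \ge\ \Bigl(1-\frac1K\Bigr)v(S)-K\sum_{j\in S}p_j .
\]
\end{lem}

\begin{proof}
If some $j\in S$ has $p_j\ge\tau_1>v(S)$, the right-hand side is negative and we are done. Otherwise $S$ is partitioned by the sets
\[
T_\ell=\{j\in S:\tau_{\ell+1}\le p_j<\tau_\ell\}\quad(1\le \ell<L),\qquad T_L=\{j\in S:p_j<\tau_L\}.
\]
By definition $G(v,p,\tau_\ell)\ge v(T_\ell)-\tau_\ell|T_\ell|$, and by subadditivity $\sum_\ell v(T_\ell)\ge v(S)$. For $\ell<L$ we have $\tau_\ell=K\tau_{\ell+1}$, so $\tau_\ell|T_\ell|\le K\sum_{j\in T_\ell}p_j$. Finally, $\tau_L|T_L|\le m\,v(S)K^{2-L}\le v(S)/K$. Summing over $\ell$ proves the lemma.
\end{proof}

The thresholds $\tau_\ell$ do not depend on the prices, so the two lemmas combine as follows. Write
\[
\lambda=\frac{1-1/K}{L},\qquad \gamma=\frac KL .
\]

\begin{cor}\label{cor:smooth}
For every subadditive $v_i$, set $S$ and plan $b_i$, there is a random plan $b_i'=b_i'(v_i,S,b_i)$ such that for all $b_{-i}$,
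\begin{equation}\label{eq:smooth}
\E\bigl[u_i(b_i',b_{-i};v_i)\bigr]\ \ge\ \lambda v_i(S)-\gamma\sum_{j\in S}p_j(b)-P_i(b).
\end{equation}
\end{cor}

\begin{proof}
If $v_i(S)=0$, take $b_i'=b_i$. Otherwise draw $\theta\in(0,1)$ and $\ell\in[L]$ uniformly and independently, and take $b_i'=b_i^{\tau_\ell}$. With probability one, $\tau_\ell$ differs from every $p_j(b)$. Apply Lemma~\ref{lem:threshold} and average using Lemma~\ref{lem:buckets}.
\end{proof}

Thus the draft auction is $(\lambda,1+\gamma)$-smooth in the sense of \citet{ST}. For completeness we include their argument for passing from smoothness to equilibria.

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
Fix an equilibrium. Let $U_i$, $SW$ and $\rev$ be the expected utility of bidder $i$, the expected welfare and the expected revenue. Let $\bar p_j$ and $\bar P_i$ be the expected prices and payments. Let $(S_i^*(v))_i$ be an optimal allocation for the profile $v$, and let $\opt$ be the expected optimal welfare. We claim that
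\begin{equation}\label{eq:eq}
U_i\ \ge\ \lambda\,\E\bigl[v_i(S_i^*(v))\bigr]-\gamma\,\E\Bigl[\sum_{j\in S_i^*(v)}\bar p_j\Bigr]-\bar P_i .
\end{equation}

For a correlated equilibrium, $v$ is fixed. Consider the deviation $b_i\mapsto b_i'(v_i,S_i^*(v),b_i)$ and take expectations in \eqref{eq:smooth}.

For a Bayes-Nash equilibrium $\sigma$, let bidder $i$ draw an independent copy $w$ of the whole valuation profile, draw $b_i$ from $\sigma_i(w_i)$, and play $b_i'(v_i,S_i^*(v_i,w_{-i}),b_i)$. The others draw $b_{-i}$ from $\sigma_{-i}(v_{-i})$. The profile $(b_i,b_{-i})$ is distributed as in equilibrium. It is independent of $(v_i,w_{-i})$, which is distributed as $v$. Taking expectations in \eqref{eq:smooth} again gives \eqref{eq:eq}.

The sets $S_i^*(v)$ are disjoint, so summing \eqref{eq:eq} over $i$ yields
\[
SW-\rev\ \ge\ \lambda\,\opt-\gamma\,\rev-\rev .
\]
A bidder can always stay idle, so $U_i\ge0$ and $\rev\le SW$. Therefore
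\[
\opt\ \le\ \frac{1+\gamma}{\lambda}\,SW\ =\ \frac{K}{K-1}(L+K)\,SW .
\]
For the last statement of the theorem take $K=\ln m/(\ln\ln m)^2$. Then $K\to\infty$, $K=o(\ln m/\ln\ln m)$ and $\ln K=(1-o(1))\ln\ln m$.
\end{proof}

The proof uses $m$ only as a bound on $|S|$ in Lemma~\ref{lem:buckets}. So $m$ may be replaced by the largest size of a bundle in the optimal allocations.

\section{Price of Anarchy Lower Bounds}\label{sec:lower}

For Theorems~\ref{thm:additive} and~\ref{thm:blufffree}, we take $m$ large and reset the parameters to
\begin{equation}\label{eq:params}
K=\lceil\ln m\rceil,\qquad L=\lfloor\log_K(m/3)\rfloor .
\end{equation}
Then $3K^L\le m$, $L=(1-o(1))\ln m/\ln\ln m$, and $L=o(K)$.

\subsection{Additive valuations}

We begin by making the example of the introduction precise.

\begin{proof}[Proof of Theorem~\ref{thm:additive}]
The bidders are $a,s_1,s_2$, in decreasing order of priority. For $\ell\in[L]$, level $\ell$ consists of $K^{\ell-1}$ items, each worth $K^{1-\ell}$ to $a$ and $K^{-\ell}$ to $s_1$ and $s_2$. There are at most $K^L\le m$ items, and the optimal welfare is $L$.

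The intended play is as follows. In round $\ell<L$, bidders $s_1$ and $s_2$ bid $K^{-\ell}$ and request level $\ell$, while $a$ is idle. In round $L$, all three bid $K^{-L}$ and request level $L$, so $a$ wins it. At every history off this path, all three bidders request the same remaining item, one that $a$ values most, and bid $a$'s value for it.

Off the path, $a$ wins every round and all continuation utilities are $0$. A deviator who wins pays at least her value for each item she takes, so no deviation is profitable.

On the path, $s_1$ and $s_2$ have continuation utility $0$. Either of them must pay at least $K^{-\ell}$ per item to win round $\ell$, and no remaining item is worth more than that to her. Bidder $a$ has continuation utility $1-1/K$. If she wins round $\ell$, she pays at least $K^{-\ell}$ per item. This gains her at most $1-1/K$ on level $\ell$, nothing on later levels, and nothing in later rounds. A losing bid by $a$ changes nothing before round $L$ and gives her $0$ in round $L$.

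So the profile is an SPE. Its welfare is $1+(L-1)/K=1+o(1)$.
\end{proof}

\subsection{Equilibria without bluffing}

To avoid overbidding, the war prices must be set by bidders who value the items. A copy of $a$ would do, but she would need her own reward for staying out, which costs a constant factor. We instead let many large bidders share one set of unit-demand rivals. Each rival wants at most one item of any large bidder. As a result, a large bidder cannot lower her later prices by letting a rival win the item they are contesting.

\begin{mdef}[Guarded Instance]\label{def:guarded}
The bidders of a \emph{guarded instance} are, in decreasing order of priority: some additive \emph{large} bidders, some unit-demand \emph{guards}, and two additive \emph{small} bidders $s_1,s_2$. The small bidders have the same valuation, which is positive on every item. Guard $c$ has a weight $w_c>0$ and a set of items $Q_c$, her \emph{column}. She values a set at $w_c$ if it meets $Q_c$, and at $0$ otherwise. The columns are disjoint, and the following hold.
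\begin{enumerate}
\setlength{\itemsep}{-2pt}
\item[(a)] Each column $Q_c$ contains one \emph{token} $y_c$, worth $w_c$ to the small bidders and $0$ to the large bidders. We call $s_1$ the \emph{leader} of every token.
\item[(b)] Every item that is not a token has a large bidder as its \emph{leader}. She values it at least as much as anybody else, and she has priority over every other bidder who values it positively.
\item[(c)] No large bidder leads two items of the same column.
\end{enumerate}
\end{mdef}

The \emph{market price} $\pi_h(x)$ of a remaining item $x$ at history $h$ is the largest marginal value for $x$ among the bidders other than its leader. Fix such a bidder attaining this value and call her the \emph{backer} of $x$. A token $y_c$ always has market price $w_c$, and we take $s_2$ as its backer. In all cases $\pi_h(x)$ is positive and at most the leader's value, and the leader has priority over the backer. Market prices change only when a guard buys something, and then only within her column. Define the \emph{surplus} of bidder $i$ as
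\[
\Phi_i(h)=\sum_{\substack{x\text{ unsold at }h\\ i\text{ leads }x}}\bigl(v_i(x)-\pi_h(x)\bigr).
\]
It depends only on who holds which items. It is always $0$ for guards and small bidders.

The next three lemmas apply to draft auctions and to RTC auctions. In an RTC auction an idle bidder must request a single item, and we let her request one that maximizes her continuation utility in case she is declared the winner at price $0$.

\begin{lem}\label{lem:purchase}
Suppose that bidder $i$ holds $S_i$ at history $h$ and buys $X$ at per-item price $p$, leading to history $h'$. Then
\[
v_i(X\mid S_i)-p|X|+\Phi_i(h')\ \le\ \Phi_i(h)+\sum_{x\in X}\bigl(\pi_h(x)-p\bigr).
\]
Equality holds if $X=\{x\}$ and $i$ is the leader or the backer of $x$.
\end{lem}

\begin{proof}
Additive and unit-demand valuations satisfy $v_i(X\mid S_i)\le\sum_{x\in X}v_i(x\mid S_i)$. If $i$ does not lead $x$, then $v_i(x\mid S_i)\le\pi_h(x)$, with equality for the backer. If $i$ leads $x$, then $v_i(x\mid S_i)$ equals $\pi_h(x)$ plus the term of $x$ in $\Phi_i(h)$. When $i$ is additive, no market price changes, so $\Phi_i(h')$ is $\Phi_i(h)$ with exactly these terms removed. When $i$ is a guard, she leads no item and both surpluses are $0$.
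\end{proof}

\begin{mdef}[Competitive Profile]
At history $h$, pick by a fixed rule a remaining item $x$ of largest market price. Its leader and its backer bid $\pi_h(x)$ and request $\{x\}$. Everybody else is idle.
\end{mdef}

\begin{lem}\label{lem:competitive}
In a guarded instance the competitive profile is a bluff-free SPE, and the continuation utility of bidder $i$ at any history $h$ is $\Phi_i(h)$.
\end{lem}

\begin{proof}
Starting from $h$, every round is won by a leader. Leaders are additive, so market prices never change, and each item goes to its leader at price $\pi_h(\cdot)$. This gives the continuation utilities.

Let $x$ be the item picked at $h$, and let bidder $i$ deviate in this round only. If she wins, she pays at least $\pi_h(x)$ per item, because somebody else bids that much. This is the largest market price, so by Lemma~\ref{lem:purchase} she gets at most $\Phi_i(h)$.

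If she loses, the outcome changes only when she is the leader of $x$. In that case the backer gets $x$. If the backer is additive, no market price changes. If the backer is a guard $c$, then $x\in Q_c$ is not a token, and by (c) bidder $i$ leads no other item of $Q_c$. Either way her other items keep their market prices, so she gets at most $\Phi_i(h)$. Hence the profile is an SPE.

The leader and the backer bid at most their marginal values. By the equality case of Lemma~\ref{lem:purchase}, each would get exactly $\Phi_i(h)$ by winning. Idle bidders in a draft auction satisfy Definition~\ref{def:bluff} automatically. In an RTC auction, an idle bidder with $\Phi_i(h)=0$ cannot be hurt by a free item. One with $\Phi_i(h)>0$ can request an item that she leads, which by Lemma~\ref{lem:purchase} would give her more than $\Phi_i(h)$.
\end{proof}

Played from the start, the competitive profile gives each item to its leader and is efficient. We use it as a threat. A \emph{script} is a sequence of $R$ sales of distinct single items. In each sale, either $s_1$ buys a non-token item at her value for it, or a guard $c$ buys her token at price $w_c$. Let $h_t$ be the history consisting of the first $t$ sales, and for $t<R$ let $q_t$ be the price of the next sale.

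The \emph{scripted profile} is as follows. At $h_t$ with $t<R$, the next buyer and $s_2$ bid $q_t$ and request the next item, and everybody else is idle. At every other history, including $h_R$, the competitive profile is played.

\begin{lem}[Script Lemma]\label{lem:script}
Suppose that for every $t<R$, every bidder $i$ and every permitted request $X$ at $h_t$,
\begin{equation}\label{eq:script}
v_i(X\mid S_i)-q_t|X|+\Phi_i(h')\ \le\ \Phi_i(h_R),
\end{equation}
where $S_i$ is the set that $i$ holds at $h_t$, and $h'$ results from $h_t$ when $i$ buys $X$. Then the scripted profile is a bluff-free SPE.
\end{lem}

\begin{proof}
By Lemma~\ref{lem:competitive} we need only consider the histories $h_t$ with $t<R$. The scripted buyer has priority over $s_2$, so play follows the script. Each scripted sale is at the buyer's marginal value, so the continuation utility of bidder $i$ at $h_t$ is $\Phi_i(h_R)$.

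A deviation that changes the announcement is followed by the competitive profile. A deviator who wins pays at least $q_t$ per item, so by \eqref{eq:script} she does not gain. A deviator who loses changes the announcement only if she is the scripted buyer. She is then a guard or a small bidder, and she gets $0$ with or without the deviation.

The scripted buyer and $s_2$ bid exactly their marginal values, and get $0$ whether or not they win. It remains to check (ii) for an idle bidder in an RTC auction. This is clear if $\Phi_i(h_R)=0$. Otherwise $i$ is a large bidder, and we may instead have her bid $0$ on any item $x$ with
\begin{equation}\label{eq:idle}
v_i(x)+\Phi_i(h')\ \ge\ \Phi_i(h_R).
\end{equation}
For RTC auctions, the bluff-free conclusion of the lemma is asserted only when such an item exists at every $h_t$ with $t<R$. We verify this in our one RTC application below.
\end{proof}

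\subsection{Additive and unit-demand valuations}

\begin{proof}[Proof of Theorem~\ref{thm:blufffree}]
Take $K$ and $L$ from \eqref{eq:params}. There are $K$ large bidders $a_1,\dots,a_K$. For each level $\ell\in[L]$ there are $K^{\ell-1}$ guards of weight $K^{1-\ell}$. The column of guard $c$ is $\{y_c,x_{c,1},\dots,x_{c,K}\}$, with the following values.
\[
\begin{array}{c|cccc}
 & a_i & a_{i'}\ (i'\ne i) & c & s_1,s_2\\ \hline
x_{c,i} & w_c & 0 & w_c & w_c/K\\
y_c & 0 & 0 & w_c & w_c
\end{array}
\]
This is a guarded instance in which $a_i$ leads the items $x_{c,i}$. The market price of $x_{c,i}$ is $w_c$ until guard $c$ obtains an item of her column, and $w_c/K$ afterwards. The number of items is $(K+1)\frac{K^L-1}{K-1}\le3K^L\le m$.

The script has phases $\ell=1,\dots,L$. In phase $\ell$, the guards of level $\ell$ first buy their tokens, at price $K^{1-\ell}$. Then, if $\ell<L$, bidder $s_1$ buys all the other items of their columns, at price $K^{-\ell}$. When the script ends, only the non-token items of level $L$ remain, and
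\[
\Phi_{a_i}(h_R)=K^{L-1}\bigl(K^{1-L}-K^{-L}\bigr)=1-1/K .
\]

We verify \eqref{eq:script} at a history $h_t$ whose next sale belongs to phase $\ell$. All earlier levels are sold out. While tokens are being sold, $q_t=K^{1-\ell}$, and no remaining item is worth more than this to anybody. Afterwards $q_t=K^{-\ell}$. The remaining items of level $\ell$ then have market price $K^{-\ell}$, and items of later levels are worth at most $K^{-\ell}$ to anybody. So $q_t$ is always at least every market price. By Lemma~\ref{lem:purchase}, the left-hand side of \eqref{eq:script} is at most the bidder's surplus at $h_t$.

For guards and small bidders this surplus is $0$. For $a_i$, later levels contribute nothing, because their guards hold no items. Level $\ell$ contributes at most $K^{\ell-1}(K^{1-\ell}-K^{-\ell})=1-1/K$. Hence \eqref{eq:script} holds, and the scripted profile is a bluff-free SPE.

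In this equilibrium the guards obtain total value $L$, bidder $s_1$ obtains $L-1$, and each large bidder obtains $1$. Giving each item to its leader has welfare $(K+1)L$. Since $L=o(K)$, the ratio is
\[
\frac{(K+1)L}{K+2L-1}=(1-o(1))L=(1-o(1))\frac{\ln m}{\ln\ln m}.\qedhere
\]
\end{proof}

\subsection{Right to choose auctions}

In an RTC auction a deviator takes only one item before the others can react. A reward worth one item is then enough to keep her out.

\begin{proof}[Proof of Theorem~\ref{thm:rtc}]
Let $N=\lfloor m/5\rfloor\ge2$ and $\eta=2/N$. There are two large bidders $a_1,a_2$, with $a_1$ having priority. A set $C$ of $N$ items belongs to no column. Each item of $C$ is worth $1$ to both large bidders and $\eta$ to the small bidders, and is led by $a_1$. There are $2N$ guards of weight $\eta$, with columns $\{y_c,z_c\}$. Each large bidder leads $N$ of the items $z_c$. Such an item is worth $\eta$ to its leader, $0$ to the other large bidder, and $\eta/2$ to the small bidders. This is a guarded instance with $5N\le m$ items.

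In the script, $s_1$ first buys all of $C$, and then every guard buys her token. All scripted prices equal $\eta$, and $\Phi_{a_i}(h_R)=N\eta/2=1$.

Guards and small bidders value no item above $\eta$, so \eqref{eq:script} holds for them. Consider a large bidder. While part of $C$ remains, no guard holds an item, so every market price equals the leader's value. Her purchase then gains her less than $1$ and leaves her with surplus $0$. Once $C$ is sold, her purchase gains her nothing and leaves her with surplus at most $1$. So \eqref{eq:script} holds, and the scripted profile is an SPE.

It remains to treat the zero bids of the large bidders along the script. While part of $C$ remains, any item of $C$ satisfies \eqref{eq:idle}. During the token sales no item need satisfy it, so there we adjust the profile. Suppose that, during the token sales, a large bidder wins an item that she leads \emph{at price $0$}. We then let the token sales continue as scripted, instead of switching to the competitive profile, and we do the same after any number of such wins. A large bidder who leads a remaining item requests one with her zero bid.

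The adjusted profile is still an SPE. Two bidders bid $\eta$ in every token round, so no unilateral deviation produces a win at price $0$. At each of the token histories, a large bidder who leads $r$ remaining items has continuation utility $r\eta/2$. By deviating she gains nothing on her purchase and has surplus at most $r\eta/2$ afterwards. The other bidders get $0$ in every case, as before. If her zero bid were declared the winner, she would get $\eta+(r-1)\eta/2\ge r\eta/2$ when $r\ge1$, and at least $0$ when $r=0$. So the adjusted profile is bluff-free.

Every item goes to a bidder who values it at $\eta$, so the welfare is $5N\eta=10$. The optimal welfare is at least $N$.
\end{proof}

\section{Related Issues and Conclusion}

\paragraph{Why correlated equilibria?}
The Threshold Deviation depends on the plan that the bidder would otherwise have used. So Theorem~\ref{thm:upper} does not cover \emph{coarse} correlated equilibria, in which only deviations to a fixed plan are considered. This is unavoidable: their price of anarchy is at least $m/3$, even for identical items (Appendix~\ref{app:coarse}).

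\paragraph{Draft vs.\ single-bid auctions.}
In a single-bid auction each bidder bids once. The bidders are visited in decreasing order of bids, and each buys a utility-maximizing set of remaining items at her bid per item \citep[Section~2]{FFMR}. One might expect Theorem~\ref{thm:upper} to transfer to this format, but the analogue of Lemma~\ref{lem:threshold} fails. A bidder who lowers her bid releases the items she was buying, and this can change what the others demand. Appendix~\ref{app:single} turns this into a lower bound of $\Omega(\sqrt m)$ for XOS bidders. For the auction as just defined, that example contradicts the $O(\log m)$ bound for single-bid auctions stated by \citet{DMSW}. It does not affect their approximation lemma, and none of our proofs uses either result.

\paragraph{Other open problems.}
Our lower bounds concern the worst equilibrium. Does every subadditive instance have \emph{some} equilibrium within a constant factor of the optimum? Our equilibria also rely on exact indifferences, and we do not claim that they survive iterated elimination of weakly dominated strategies when bids are discretized. The price of anarchy under that refinement remains open.

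\appendix

\section{Coarse Correlated Equilibria}\label{app:coarse}

\begin{obs}
With three additive bidders and $m\ge2$ identical items, the draft auction can have a coarse correlated equilibrium whose welfare is less than a $3/m$ fraction of the optimum.
\end{obs}

\begin{proof}
Bidder $a$ has top priority and value $1$ per item. Bidders $s_1,s_2$ have value $\epsilon=1/m$ per item. Draw an item $j^*$ uniformly and recommend the following plans. In round one, all bid $1$ and request $\{j^*\}$. If $a$ wins exactly $\{j^*\}$, then in every later round $s_1$ and $s_2$ bid $\epsilon$ for one item, while $a$ is idle until one item remains and then bids $\epsilon$. Otherwise $s_1$ and $s_2$ bid $1$ in every later round and $a$ is idle.

The small bidders get utility $0$, and neither can ever buy below $\epsilon$. Bidder $a$ gets $1-\epsilon$. A fixed plan of hers requests $\{j^*\}$ in round one with probability at most $1/m$. It earns at most $(m-1)(1-\epsilon)$ in that event and at most $0$ otherwise, so it is not profitable. The welfare is $2+(m-2)/m<3$, and the optimum is $m$.
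\end{proof}

\section{Single-Bid Auctions}\label{app:single}

\begin{obs}
With XOS bidders, the price of anarchy of the single-bid auction with respect to mixed Nash equilibria is $\Omega(\sqrt m)$, however ties are broken.
\end{obs}

\begin{proof}
There is an item $d$ and, for each $i\in[k]$, two items $x_i,y_i$ and a set $Z_i$ of $k$ items. Thus $m=(k+1)^2$. The bidders and their bids are as follows; values not mentioned are $0$.
\begin{itemize}
\setlength{\itemsep}{-2pt}
\item Bidder $a_i$ is additive, with value $4$ for $x_i$, $3$ for $y_i$, and $1$ for each item of $Z_i$. She bids $2$.
\item Bidder $e_i$ has value $2$ for $x_i$ and bids uniformly in $(1.9,2)$.
\item Bidder $f$ has value $1$ for $d$ and bids uniformly in $(0.9,1)$.
\item Bidder $g$ bids $1$ and has the XOS valuation
\[
v_g(T)=\max\Bigl\{(2k+1)\mathbf 1[d\in T],\ \max_{i}\bigl((2k+2)\mathbf 1[y_i\in T]+2|T\cap Z_i|\bigr)\Bigr\}.
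\]
\end{itemize}
Each $a_i$ buys $\{x_i,y_i\}$ for utility $3$, and $g$ buys $d$ for utility $2k$. Nothing else is sold. The welfare is $9k+1$, while the optimum exceeds $k^2$. We check that this is an equilibrium.

Bidders $e_i$ and $f$ can obtain their items only by bidding at least their values.

Bidder $a_i$ does not gain by bidding above $2$. A bid $2-t$ with $0<t\le0.1$ gives her $(1+t)+(1-10t)(2+t)\le3$. A bid in $[1,1.9)$ loses $x_i$ and gives her at most $2$. If she bids below $1$, then $e_i$ takes $x_i$, and $g$ takes $\{y_i\}\cup Z_i$ for utility $3k+1$. Nothing of value is left for $a_i$.

If $g$ bids at least $2$, no set gives her more than $2k$. If she bids less than $2$, all the $y_i$ are gone before her turn. A bid in $[1,2)$ then gives her at most $2k$. A bid $1-t$ with $0<t\le0.1$ gives her at most $(1-10t)(2k+t)+10t\cdot1.1k\le2k$. A bid below $0.9$ loses $d$, and no remaining set is worth more than $2k$ to her.
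\end{proof}

\end{document}
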